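\documentclass[11pt,tbtags]{amsart}
\usepackage{amsmath,amsthm,amssymb,dsfont,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\indic}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\underline{\delta}}
\newcommand{\du}{\overline{\delta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Smooth fit in Dynkin games with analytic data]{Smooth fit in Dynkin games with analytic data, and assets with an arbitrary prior on the return}
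\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines how far the value of a zero-sum Dynkin game, or of an optimal stopping problem, can be from $C^1$. The state is a non-degenerate diffusion in $\RR^d$ and the data are analytic in space. No monotonicity and no regularity of the stopping sets is assumed. We prove that smooth fit in time and space holds outside a set of Hausdorff dimension at most $d-1$, made of isolated points if $d=1$, with one rigid exception: a whole component of the region where waiting is costly may leave a stopping set at a single instant. The bound is attained, and it fails for $C^\infty$ data. The theorem covers any number of assets with an arbitrary prior on their returns. For the game call option with an unknown dividend rate in $[\dl,\du]$, the value is $C^1$ away from the strike for all priors and all remaining parameters if and only if $\du^{1/2}-\dl^{1/2}$ does not exceed the volatility.
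\end{abstract}

\maketitle

\section{Introduction}

In a Dynkin game two players decide when to stop a stochastic process, and the first to act determines what one pays to the other. These games were introduced in \cite{Dy}, were connected with variational inequalities in \cite{BF}, and entered mathematical finance through the game options of \cite{Ki}. As in problems with one player, much of their analysis rests on the principle of smooth fit, by which the value meets the payoff with equal derivatives. Its strongest form is joint $C^1$ regularity in time and space.

Our starting point is the game studied by De Angelis, Gensbittel and Villeneuve \cite{DGV}. The price of an asset follows
\begin{equation}\label{BS}
dS_t=(r-D)S_t\,dt+\sigma S_t\,dB_t,
\end{equation}
where $r,\sigma>0$ and the dividend rate $D\ge0$ is an unobserved random variable, independent of the Brownian motion $B$. The buyer of a call with strike $K>0$ exercises at a time $\tau$. The seller may cancel at a time $\gamma$, against a penalty $\eps_0>0$. Both observe only $S$, and the expected payment is
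\begin{equation}\label{call}
M(\tau,\gamma)=\EE\Big[e^{-r(\tau\wedge\gamma)}\big((S_{\tau\wedge\gamma}-K)^++\eps_0\indic_{\{\gamma<\tau\}}\big)\indic_{\{\tau\wedge\gamma<\infty\}}\Big].
\end{equation}
In \cite{DGV} the rate takes two values, $0$ and $\delta_0$. Continuity of the boundaries and $C^1$ regularity are obtained there for $\delta_0\le\sigma^2$, a condition which makes the stopping sets monotone. The last section of that paper raises the case of a general law for $D$, and anticipates that it may be out of reach of free boundary methods.

The dimension of the filter is not the obstacle, because the posterior is a function of time and price for every prior (see, e.g., \cite{EV}). What is lost is monotonicity, both in time and in space. One is therefore led to a general question: what remains of smooth fit when nothing is known about the shape of the stopping sets?

Let us review what is available. De Angelis and Peskir \cite{DP} prove $C^1$ regularity at boundary points which are probabilistically regular, a property that has to be checked in each problem. General results on continuity of the boundaries \cite{DeA,DS,Pe} also rely on monotonicity or related structural conditions. For the parabolic obstacle problem without a sign condition on the time derivative, the regular part of the free boundary is studied in \cite{CPS,LM}. In one space dimension the time derivative is continuous at almost every time \cite{BDM}. In dimension $d$, the points with a time-dependent singular blow-up lie on a $d$-dimensional hypersurface \cite[Thm.~1.9]{LM}.

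Finer results are known for solutions that are monotone in time. The melting Stefan problem is treated in \cite{FRS}, and the one-dimensional supercooled problem in \cite{Mu}. The work closest to ours is that of Engelstein, Kim and Munoz \cite{EKM} on the supercooled problem in $\RR^d$, that is, on decreasing solutions for the heat operator with a constant right-hand side. They show that the singular set has dimension at most $d-1$, except for the points at which the solution agrees to infinite order with a function of time alone. For solutions defined on all of $\RR^d$, such points occur only in a trivial case. For local solutions, their results leave open whether these points can form a fractal set or a partial jump of the boundary.

Our main result, Theorem \ref{main}, applies to games on any non-degenerate diffusion in $\RR^d$ whose data are analytic in space. The set where the value fails to be differentiable splits into two parts. The first has dimension at most $d-1$, and consists of isolated points if $d=1$. The second is a union of \emph{entire} connected components, at fixed times, of the region where waiting is costly. It can often be excluded by inspection of the data. For $d=1$ we deduce that, away from this second part and from the zeros of the cost, the boundaries are locally contained in finitely many continuous curves (Theorem \ref{curves}). For the supercooled problem we exclude fractal interfaces and partial jumps for all local solutions (Corollary \ref{stefan}). For the game \eqref{call} these results hold for every prior, and we find the sharp condition on the support of $D$ under which there are no exceptional points (Theorem \ref{thmcall}). In particular the restriction $\delta_0\le\sigma^2$ of \cite{DGV} cannot be removed.

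The distinction between points of finite and infinite order comes from \cite{EKM}. Beyond that we face three difficulties. First, the time derivative has no sign; we use the weak Harnack inequality to recover the geometry near its discontinuities. Second, with variable data there is in general no exact solution that vanishes at a fixed time; analyticity gives one with an exponentially small error. Third, the difference between the value and this approximate solution solves an equation with a potential of critical size $1/t$. We show that at a point of infinite order this potential is supported where the Carleman weight of \cite{EFV} can absorb it.

The paper is organised as follows. Section \ref{sec:dyn} recalls the filtering equations. Section \ref{sec:game} contains the setting and the main theorem. Section \ref{sec:regions} describes the stopping sets near a point where smooth fit fails. Points of finite and infinite order are studied in Sections \ref{sec:finite} and \ref{sec:flat}, and the general theorems are proved in Section \ref{sec:reg}. Section \ref{sec:call} returns to the call option, and Section \ref{sec:concl} lists some open questions. Two proofs of a more standard nature are in the Appendix.

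\section{Dynamics of the underlying assets}\label{sec:dyn}

Let the vector of log-prices of $d$ assets be $X_t=X_0+\theta t+\sigma B_t$, where $\sigma$ is an invertible matrix and $\theta$ is independent of $B$ with an arbitrary law. By Bayes' formula, the conditional law of $\theta$ given the observations up to time $t$ depends only on $(t,X_t)$. On $\{X_t=x\}$, its density with respect to the prior is proportional to
\[
\exp\big(\sigma^{-1}\theta\cdot\sigma^{-1}(x-X_0)-\tfrac t2|\sigma^{-1}\theta|^2\big).
\]
Let $b(t,x)$ be its mean. Thanks to the Gaussian factor, $b$ is real analytic on $(0,\infty)\times\RR^d$ for every prior. It is defined and analytic on $\RR^{1+d}$ if the prior has compact support. From any positive time onwards we have
\begin{equation}\label{SDE}
dX_t=b(t,X_t)\,dt+\sigma\,d\widehat B_t,
\end{equation}
where $\widehat B$ is the innovation Brownian motion (see \cite{EV} for $d=1$). Thus incomplete information on the returns always leads to a non-degenerate diffusion with analytic coefficients.

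In the model \eqref{BS} we take $X=\ln S$. We write $\mu$ for the law of $D$, $\mu_{t,x}$ for its posterior law and $m(t,x)$ for the posterior mean. Then $b=r-\sigma^2/2-m$. The expected flow of dividends $g(t,x):=e^xm(t,x)$ satisfies
\begin{equation}\label{gx}
g_x=e^x\big(m-\sigma^{-2}\operatorname{Var}(\mu_{t,x})\big).
\end{equation}

\section{The game and its value}\label{sec:game}

Let $\Omega\subset\RR\times\RR^d$ be open, with points $z=(t,x)$. The symbols $\nabla$ and $D^2$ refer to the space variables. We consider a diffusion, discounted at a rate $r(t,x)$, with space-time generator
\[
\CP=\partial_t+\CL,\qquad \CL=\sum_{i,j}a_{ij}\partial_{ij}+\sum_ib_i\partial_i-r,
\]
where $a$ is symmetric and positive definite. Player 1, the maximiser, receives a running payoff $h$ until the game ends. She then receives $G_1$ if she has stopped and $G_2>G_1$ if player 2 has stopped. The choice $G_2\equiv+\infty$ gives an optimal stopping problem, in which case all references to player 2 are void. We denote the value by $V$ and set
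\[
\CS_i:=\{z\in\Omega: V(z)=G_i(z)\},\qquad \CC:=\Omega\setminus(\CS_1\cup\CS_2).
\]

The only property of $V$ that we use is the variational inequality
\begin{equation}\label{VI}
\begin{gathered}
V\in W^{1,2}_{p,loc}(\Omega)\ \text{ for all }p<\infty,\qquad G_1\le V\le G_2,\\
\CP V+h\le0\ \text{ a.e.\ outside }\CS_2,\qquad \CP V+h\ge0\ \text{ a.e.\ outside }\CS_1.
\end{gathered}
\end{equation}
The rates at which the two players lose by waiting are
\[
f_1:=-(\CP G_1+h),\qquad f_2:=\CP G_2+h.
\]
We call a function \emph{analytic in space} if, near each point, it extends to a continuous function of $t$ and of complex $x$ which is holomorphic in $x$. The following assumption is in force throughout.

\begin{ass}\label{ass}
We have $G_1,G_2\in C^{1,2}(\Omega)$. The functions $a_{ij},b_i,r,f_1,f_2$ are locally Lipschitz in $(t,x)$ and analytic in space.
\end{ass}

Under this assumption \eqref{VI} holds whenever $V$ is continuous and has the usual sub- and supermartingale properties \cite{EP}. Indeed, in a small cylinder that avoids one of the stopping sets, $V$ is then the value of a one-player problem with continuous boundary data, to which the classical theory applies (see \cite{BF,Fr}).

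The call option fits this setting. The next proposition is proved in Appendix \ref{app:value}.

\begin{pro}\label{value}
Let $\mu$ be any probability on $[0,\infty)$. For $t>0$, the game \eqref{call} with initial price $e^x$ and prior $\mu_{t,x}$ has a value $V(t,x)$. The function $V$ is continuous and positive, and $V<\eps_0$ for $x<\ln K$. On $\Omega=(0,\infty)\times(\ln K,\infty)$, Assumption \ref{ass} and \eqref{VI} hold with
\[
f_1=g-rK,\qquad f_2=r(K-\eps_0)-g.
\]
Moreover $U:=V-(e^x-K)$ is the value of the game with payoff
\begin{equation}\label{J}
J(\tau,\gamma)=\EE_{t,x}\Big[-\int_0^{\tau\wedge\gamma}e^{-rs}f_1(t+s,X_{t+s})\,ds+e^{-r(\tau\wedge\gamma)}\big((K-S_{t+\tau\wedge\gamma})^++\eps_0\indic_{\{\gamma<\tau\}}\big)\Big].
\end{equation}
For every bounded stopping time $\vartheta$ not exceeding the entry time into $\CS_1$,
\begin{equation}\label{sub}
U(t,x)\le\EE_{t,x}\Big[-\int_0^{\vartheta}e^{-rs}f_1(t+s,X_{t+s})\,ds+e^{-r\vartheta}U(t+\vartheta,X_{t+\vartheta})\Big].
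\end{equation}
If $\mu$ has compact support, all of this holds for $t\in\RR$.
\end{pro}

We return to the general setting. Let $\CN$ be the set of points of $\Omega$ at which $V$ is not differentiable as a function of $(t,x)$. We measure Hausdorff dimension in the parabolic distance $|x-x'|+|t-t'|^{1/2}$. An upper bound in this distance is also one in the Euclidean distance.

\begin{thm}\label{main}
Let $V$ satisfy \eqref{VI} under Assumption \ref{ass}. Then $V$ is locally Lipschitz, $\nabla V$ is continuous on $\Omega$, and $V_t$ is continuous on $\Omega\setminus\CN$. The set $\CN$ lies in $\partial\CC$, with $f_i>0$ on $\CN\cap\CS_i$. It is a disjoint union $\CN=\CN_0\cup\CN_\infty$ with the following properties.
\begin{itemize}
\item[(i)] The Hausdorff dimension of $\CN_0$ is at most $d-1$. If $d=1$, every point of $\CN_0$ is isolated in $\CN$.
\item[(ii)] The set $\CN_\infty$ is a union of at most countably many sets $\{t\}\times O\subset\CS_i$, where $i\in\{1,2\}$ and $O$ is a whole connected component of $\{x:(t,x)\in\Omega,\ f_i(t,x)>0\}$.
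\item[(iii)] For each set in (ii), $\nabla f_i(t,x)=0$ at every $x\in\partial O$ with $(t,x)\in\Omega$.
\end{itemize}
\end{thm}

Thus a component is ruled out of $\CN_\infty$ as soon as $f_i(t,\cdot)$ has one simple zero on its boundary, or as soon as it contains one point at which player $i$ does not stop.

The proof is local. Near a point of $\CS_1$ we set $(u,f)=(V-G_1,f_1)$, and near a point of $\CS_2$ we set $(u,f)=(G_2-V,f_2)$. The derivatives of $u$ vanish a.e.\ on $\{u=0\}$, so in both cases \eqref{VI} gives
\begin{equation}\label{OP}
u\ge0,\qquad \CP u=f\indic_{\{u>0\}}\ \text{ a.e.},\qquad f\ge0\ \text{ on }\{u=0\}.
\end{equation}
The last inequality is first obtained almost everywhere. If $f(z)<0$, then $\{u=0\}$ is negligible near $z$, so $u$ is a classical solution of $\CP u=f<0$ there and cannot have a zero minimum. Hence the inequality holds everywhere. Notice that $\CP u\le f$ a.e. We refer to the zeros of $u$ as \emph{contact points}.

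\section{Properties of the stopping regions}\label{sec:regions}

In this and the next two sections $u$ solves \eqref{OP}. We write
\[
Q_\rho(z)=(t-\rho^2,t+\rho^2)\times B_\rho(x),\qquad Q^+_\rho(z)=(t,t+\rho^2)\times B_\rho(x),
\]
and omit $z$ when it is the origin. The operator $\CP$ is backward parabolic, so estimates at a point use data from its future. We use the standard interior estimates, maximum principles and the weak Harnack inequality as found in \cite{Li}. The positive constants $c,C$ may change from line to line.

The first lemma is a form of the classical optimal growth estimate (cf.~\cite{CPS}) which allows $f$ to vanish.

\begin{lem}\label{growth}
Locally uniformly over contact points $z_0$, and for small $\rho$, we have
\[
\rho^{-2}u+\rho^{-1}|\nabla u|+|u_t|+|D^2u|\le C\big(f(z_0)+\rho\big)\qquad\text{a.e.\ in }Q_\rho(z_0).
\]
\end{lem}

\begin{proof}
Suppose that the bound on $u$ fails. Then the ratio of $\sup_{Q_\rho(z_n)}u$ to $\rho^2(f(z_n)+\rho)$ exceeds $n$ for some contact points $z_n$ in a compact set and some $\rho=\rho_n'$. Let $\rho_n$ maximise this ratio on $[\rho_n',\rho_0]$, where $\rho_0$ is small and fixed. Then $\rho_n\to0$. The functions
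\[
u_n(s,y)=u(t_n+\rho_n^2s,x_n+\rho_ny)\big/\sup\nolimits_{Q_{\rho_n}(z_n)}u
\]
satisfy $\sup_{Q_1}u_n=1$ and $u_n\le R^3$ on $Q_R$ for $1\le R\le\rho_0/\rho_n$. They solve the rescaled equation with a right-hand side bounded by $CR/n$ on $Q_R$.

A subsequence converges locally uniformly to a non-negative solution of a homogeneous equation with constant coefficients. The limit has polynomial growth and vanishes at the origin. It is zero for $s\ge0$ by the strong maximum principle, and then for $s<0$ by uniqueness. This contradicts the normalisation.

Now let $z\in Q_\rho(z_0)$ with $u(z)>0$, and let $Q_{\rho'}(z)$ be the largest cylinder centred at $z$ within $\{u>0\}$. Then $\rho'\le\rho$ and there is a contact point on its boundary. The bound just proved gives $u\le C\rho'^2(f(z_0)+\rho)$ in $Q_{\rho'}(z)$. The Schauder estimates in this cylinder give the remaining bounds.
\end{proof}

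\begin{lem}\label{simple}
If $z_0$ is a contact point and $f(z_0)=0$, then $\nabla f(z_0)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{growth}, the functions $\rho^{-3}u(t_0+\rho^2s,x_0+\rho y)$ converge along a sequence $\rho\to0$, locally uniformly and weakly in $W^{1,2}_{p,loc}$. The limit $w$ is non-negative and $w(0,0)=0$. Since $\CP u\le f$, it satisfies $w_s+\tr(a(z_0)D^2w)\le\nabla f(z_0)\cdot y$.

Suppose that $\nabla f(z_0)\ne0$. Let $Y$ be the Brownian motion started at $0$ with generator $\tr(a(z_0)D^2)$. Then $Z=\nabla f(z_0)\cdot Y$ is a real Brownian motion with some variance rate $\lambda>0$. Let $\vartheta$ be its exit time from $(-2,1)$. It\^o's formula and localisation give
\[
0\le\EE\int_0^\vartheta Z_s\,ds=\frac{\EE[Z_\vartheta^3]}{3\lambda}=-\frac2{3\lambda},
\]
which is absurd.
\end{proof}

A \emph{blow-up} at a contact point $z$ is a locally uniform limit on $\{s\ge0\}$ of $\rho_n^{-2}u(t+\rho_n^2s,x+\rho_ny)$, with $\rho_n\to0$. Let $\Sigma$ be the set of contact points $z$ with $f(z)>0$ at which every blow-up has the form
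\begin{equation}\label{poly}
js+\tfrac12\,y\cdot Ay,\qquad j\ge0,\quad A\ge0,\quad j+\tr(a(z)A)=f(z).
\end{equation}
At a contact point we also define $j(z):=\lim_{\rho\to0}\esssup_{Q_\rho(z)}|u_t|$.

\begin{lem}\label{jump}
Let $z_0$ be a contact point.
\begin{itemize}
\item[(i)] If $j(z_0)=0$, then $z_0\notin\CN$, and $u_t(z)\to u_t(z_0)=0$ as $z\to z_0$ outside $\CN$.
\item[(ii)] If $j(z_0)>0$, then $z_0\in\CN\cap\Sigma$, and $j=j(z_0)$ in \eqref{poly} for every blow-up.
\end{itemize}
\end{lem}

\begin{proof}
In case (i) the Lipschitz constant of $u$ on small balls around $z_0$ tends to zero, which proves the claim.

Let $j=j(z_0)>0$. Then $f(z_0)>0$ by Lemma \ref{growth}. Choose $\iota\in\{-1,1\}$ such that the upper limit of $\iota u_t$ at $z_0$, within $\{u>0\}$, equals $j$. For $\eta>0$ set
\[
w_\eta(t,x)=\iota\,\frac{u(t+\eta,x)-u(t,x)}{\eta}.
\]
Where $w_\eta>0$, the larger of the two values of $u$ is positive. At the corresponding point $\CP u=f$, while $\CP u\le f$ at the other one. The data are Lipschitz and $D^2u$ is bounded, so $\CP w_\eta\ge-C$ a.e.\ on $\{w_\eta>0\}$, uniformly in $\eta$. Writing the operator in divergence form, we obtain $(\CP+r)w_\eta^+\ge-C$ in the weak sense.

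Fix $R>1$ and let $j_\rho=\esssup_{Q_{5R\rho}(z_0)}|u_t|$. For small $\eta$ the function $j_\rho-w_\eta^+$ is non-negative in $Q_{4R\rho}(z_0)$. By the weak Harnack inequality, its average over
\[
E_\rho=(t_0+\rho^2/R^2,\,t_0+R^2\rho^2)\times B_{R\rho}(x_0)
\]
is at most $C_R\,(j_\rho-w_\eta^+(z)+\rho^2)$ for every $z\in Q_{\rho/(2R)}(z_0)$. Take $z\in\{u>0\}$, let $\eta\to0$, and then let $z\to z_0$ with $\iota u_t(z)\to j$. The average of $j_\rho-(\iota u_t)^+$ over $E_\rho$ is then at most $C_R(j_\rho-j+\rho^2)$, which tends to zero with $\rho$.

Since $R$ is arbitrary, every blow-up $w$ satisfies $w_s=\iota j$ for $s>0$. As $w\ge0$ and $w(0,0)=0$, we must have $\iota=1$. Hence $w=js+w(0,y)$ is positive for $s>0$, and the equation passes to the limit:
\[
j+\tr\big(a(z_0)D^2w(0,\cdot)\big)=f(z_0).
\]
Because $0\le w(0,y)\le C|y|^2$, Liouville's theorem gives \eqref{poly}. Finally $u(t_0+s,x_0)=js+o(s)$ as $s\downarrow0$, so $u$ is not differentiable at its minimum point $z_0$.
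\end{proof}

By Lemma \ref{jump}, arbitrarily wide paraboloids issued from a point of $\CN$ begin inside the continuation region. We need this property to be locally uniform. It follows from the monotonicity formulae of Weiss \cite{We} and Monneau \cite{Mo}, as in \cite{LM}. A proof in our setting is given in Appendix \ref{app:cone}.

\begin{lem}\label{cone}
Let $z_0\in\CN$. The sets $\Sigma$ and $\CN$ coincide near $z_0$. For every $R>0$ there is $\rho_1>0$ such that
\[
u(t+s,x+y)>0\qquad\text{whenever }(t,x)\in\CN\cap Q_{\rho_1}(z_0),\quad0<s<\rho_1^2,\quad|y|\le R\sqrt s.
\]
\end{lem}

Applying the lemma at the earlier of two points, we find that for every $R>0$
\begin{equation}\label{graph}
|t-t'|\le R^{-2}|x-x'|^2\qquad\text{for all }z,z'\in\CN\text{ close enough to }z_0.
\end{equation}

\section{A comparison with stopping at a fixed date}\label{sec:finite}

We would like to compare $u$ with the solution of $\CP\Phi=f$ that vanishes at time $t_0$. Before $t_0$, this function is the gain from stopping at the fixed date $t_0$. We need it after $t_0$, where the problem is ill-posed. The next lemma supplies a substitute, by the classical device of summing a divergent series with cut-offs. It is the only step in the proof of Theorem \ref{main} that uses analyticity.

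We fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{lem}\label{Phi}
Let $z_*\in\Omega$. For $(t_0,x)$ near $z_*$ and small $s=t-t_0\ge0$ there are functions $\Phi^{t_0}(t,x)$, uniformly bounded in $C^{1,2}$, such that
\[
|\Phi^{t_0}-sf|\le Cs^2,\qquad|\partial_{t_0}\Phi^{t_0}+f|\le Cs,\qquad|\CP\Phi^{t_0}-f|\le Ce^{-c/s}.
\]
\end{lem}

\begin{proof}
Define $\Phi_1=\int_{t_0}^tf\,dt'$ and $\Phi_{n+1}=-\int_{t_0}^t\CL\Phi_n\,dt'$. The data are bounded and holomorphic on a complex polydisc of some radius $2\varrho$ around $x_*$. By Cauchy's estimates, a second-order differentiation costs a factor $Cn^2$ if the radius is reduced by $\varrho/n$. Now $\Phi_n$ involves $n-1$ applications of $\CL$ and an integral over a simplex of volume $s^n/n!$. Its derivative in $t_0$ has one integral fewer. Since $n!\ge(n/e)^n$, there is $A_1$ such that, on $B_\varrho(x_*)$,
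\[
|\Phi_n|+|\nabla\Phi_n|+|D^2\Phi_n|\le(A_1ns)^n,\qquad|\partial_{t_0}\Phi_n|\le C(A_1ns)^{n-1}.
\]

Set $\Lambda=2eA_1$, $\chi_n(s)=\chi(\Lambda ns)$ and $\Phi^{t_0}=\sum_{n\ge1}\chi_n\Phi_n$ for $s<1/\Lambda$. On the support of $\chi_n$ we have $A_1ns\le1/e$, and so $(A_1ns)^n\le(A_1ns)^le^{l-n}$ for $0\le l\le n$. Together with $|\chi_n'|\le Cn$, this gives the $C^{1,2}$ bound and the first two estimates. Moreover
\[
\CP\Phi^{t_0}-f=\sum_{n\ge1}\big((\chi_n-\chi_{n+1})\CL\Phi_n+\chi_n'\Phi_n\big).
\]
The $n$-th term is at most $Cne^{-n}$, and it vanishes unless $n+1\ge1/(\Lambda s)$. The third estimate follows.
\end{proof}

From now on we work near a contact point at which $f>0$, so that $\Phi^{t_0}\ge sf/2\ge cs$. For $z_0\in\CN$ we set $v^{z_0}:=u-\Phi^{t_0}$ on $Q^+_{\rho_0}(z_0)$, where $\rho_0$ is small and fixed. These functions are uniformly Lipschitz. On $\{u=0\}$ we have $v^{z_0}=-\Phi^{t_0}$, and therefore
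\begin{equation}\label{eqv}
\CP v^{z_0}=\zeta v^{z_0}+O(e^{-c/s}),\qquad 0\le\zeta:=\frac{f}{\Phi^{t_0}}\indic_{\{u=0\}}\le\frac2s\indic_{\{u=0\}}.
\end{equation}
For $z\in\CN$ and $\rho\le\rho_0$ we define
\[
H_z(\rho):=\sup_{Q_\rho^+(z)}|v^z|+e^{-1/\rho}.
\]
This function is continuous and increasing, and $H_z(\rho)\le C\rho^2$.

We say that $z$ has \emph{infinite order} if $H_z(\rho)=O(\rho^\lambda)$ for every $\lambda$. The definition does not depend on the choices made in Lemma \ref{Phi}, because $\Phi^{t_0}-\sum_{n\le l}\Phi_n=O(s^{l+1})$ for every $l$. We let $\CN_\infty$ be the set of points of infinite order, and $\CN_0:=\CN\setminus\CN_\infty$.

A \emph{caloric polynomial} at $z_0$ is a polynomial solution of $q_s+\tr(a(z_0)D^2q)=0$. It is determined by $q(0,\cdot)$. In degrees and homogeneity, $s$ counts twice.

\begin{lem}\label{compact}
Let $z_n,z_0\in\CN$ with $z_n\to z_0$, let $\rho_n\to0$ and let $M_n>0$. Assume that
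\[
H_{z_n}(R\rho_n)\le CR^\lambda M_n\qquad\text{for }1\le R\le R_n,\quad\text{where }R_n\to\infty.
\]
Then a subsequence of $v_n(s,y):=v^{z_n}(t_n+\rho_n^2s,x_n+\rho_ny)/M_n$ converges, locally uniformly in $\{s>0\}$, to a caloric polynomial $q$ of degree at most $\lambda$. Along this subsequence,
\begin{equation}\label{supconv}
H_{z_n}(R\rho_n)/M_n\to\sup\nolimits_{Q_R^+}|q|\qquad\text{for every }R>0.
\end{equation}
\end{lem}

\begin{proof}
For $R\ge1$, the hypothesis at the radius $2R\rho_n$ shows that $e^{-1/(R\rho_n)}/M_n\to0$. The error term in \eqref{eqv} is smaller still. Hence $\CP_nv_n=\zeta_nv_n+o(1)$ on each $Q_R^+$, where $\CP_n$ is the rescaled operator and $\zeta_n\ge0$. By Lemma \ref{cone}, $\zeta_n$ vanishes on any given compact subset of $\{s>0\}$ when $n$ is large. Interior estimates give a limit $q$ which solves the equation with constant coefficients and satisfies $|q|\le CR^\lambda$ on $Q_R^+$ for $R\ge1$. By Liouville's theorem, $q$ is a polynomial of degree at most $\lambda$.

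To prove \eqref{supconv} we must control $v_n$ near $s=0$. Let $C_R\ge1$ bound $|v_n|$ on $Q_{R+1}^+$. Let $\eta$ be small and $|y_1|\le R$. On $(0,\eta)\times B_{\eta^{1/4}}(y_1)$ consider
\[
\psi=\max_{|y'-y_1|\le\eta^{1/4}}|v_n(\eta,y')|+C_R\,\eta^{-1/2}\big(|y-y_1|^2+C_1(\eta-s)\big),\qquad C_1=2\tr a(z_0)+2.
\]
For large $n$ we have $(\CP_n-\zeta_n)\psi\le-1$. Also $\psi\ge|v_n|$ at $s=\eta$ and on the lateral boundary. The maximum principle gives
\[
|v_n(s,y_1)|\le\max_{|y'-y_1|\le\eta^{1/4}}|v_n(\eta,y')|+C_RC_1\eta^{1/2},\qquad0<s<\eta.
\]
We conclude by letting $n\to\infty$ and then $\eta\to0$.
\end{proof}

The next two lemmas take the place of a frequency formula.

\begin{lem}\label{decay}
Let $z_0\in\CN$ and let $\beta>0$ not be an integer. There are $C,\rho_1>0$ such that every $z\in\CN\cap Q_{\rho_1}(z_0)$ with $H_z(\rho)=o(\rho^\beta)$ satisfies
\[
H_z(\rho')\le C(\rho'/\rho)^\beta H_z(\rho),\qquad0<\rho'\le\rho\le\rho_1.
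\]
For $\beta=3/2$ this applies to every $z\in\CN\cap Q_{\rho_1}(z_0)$.
\end{lem}

\begin{proof}
Otherwise there are such points $z_n\to z_0$, and radii $\bar\rho_n\to0$, for which the maximum of $\rho^{-\beta}H_{z_n}(\rho)$ on $(0,\bar\rho_n]$ exceeds $n$ times the value at $\bar\rho_n$. Let the maximum be attained at $\rho_n$. Since $H_{z_n}$ is increasing, $\bar\rho_n/\rho_n\to\infty$. Lemma \ref{compact} with $M_n=H_{z_n}(\rho_n)$ gives a polynomial $q$ with
\[
\sup\nolimits_{Q_1^+}|q|=1,\qquad\sup\nolimits_{Q_R^+}|q|\le R^\beta\quad\text{for all }R>0.
\]
Every monomial of $q$ would then have degree exactly $\beta$, which is impossible.
\end{proof}

\begin{lem}\label{order}
Let $z_0\in\CN_0$. There are an integer $\kappa\ge2$ and a constant $C$ such that
\begin{equation}\label{doubling}
H_{z_0}(\rho)\le C(\rho/\rho')^{\kappa+1/2}H_{z_0}(\rho'),\qquad0<\rho'\le\rho\le\rho_0.
\end{equation}
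Every sequence $\rho_n\to0$ has a subsequence along which
\begin{equation}\label{second}
v^{z_0}(t_0+\rho_n^2s,x_0+\rho_ny)/H_{z_0}(\rho_n)\to q(s,y),
\end{equation}
where $q$ is a non-zero caloric polynomial, homogeneous of degree $\kappa$.
\end{lem}

\begin{proof}
Write $H=H_{z_0}$. Let $\kappa$ be the least integer for which $\Theta(\rho):=\rho^{-\lambda}H(\rho)$ is unbounded, where $\lambda=\kappa+\frac12$. Then $\kappa\ge2$. Call $\rho$ a \emph{record} if $\Theta(\rho)=\max_{[\rho,\rho_0]}\Theta$. There are arbitrarily small records.

Polynomials of degree at most $\kappa$ satisfy $\sup_{Q_\eta^+}|q|\ge c\eta^\kappa\sup_{Q_1^+}|q|$ for $\eta\le1$. Fix $\eta<1$ with $c\eta^\kappa>2\eta^\lambda$. Lemma \ref{compact} applies along any sequence of records tending to zero, with $M_n=H(\rho_n)$. Hence
\[
\Theta(\eta\rho)\ge2\Theta(\rho)\qquad\text{for every sufficiently small record }\rho.
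\]
For such a record, a maximiser $\rho'$ of $\Theta$ on $[\eta\rho,\rho]$ is again a record. Moreover $(\rho/\rho')^\lambda\ge2$, because $H$ is increasing. By iteration we obtain records $\rho^{(i)}\downarrow0$ with $\rho^{(i+1)}\ge\eta\rho^{(i)}$. If $\rho^{(i+1)}\le\rho'\le\rho^{(i)}$ and $\rho\ge\rho'$, then
\[
\Theta(\rho')\ge\eta^\lambda\Theta(\rho^{(i+1)})\ge\eta^\lambda\Theta(\rho).
\]
This proves \eqref{doubling}.

Lemma \ref{compact} now gives a limit $q\ne0$ of degree at most $\kappa$. By the choice of $\kappa$ we have $H(\rho)=O(\rho^{\kappa-1/2})$. Lemma \ref{decay} with $\beta=\kappa-\frac34$ then gives $\sup_{Q_R^+}|q|\le CR^{\kappa-3/4}$ for $R\le1$. Hence $q$ has no terms of degree below $\kappa$.
\end{proof}

We can now locate the other points of $\CN$ near a point of finite order.

\begin{pro}\label{accum}
Let $z_0\in\CN_0$, and let $\rho_n\to0$ and $q$ be as in \eqref{second}. If $z_n\in\CN$, $z_n\to z_0$ and $(x_n-x_0)/\rho_n\to\xi$, then $\nabla q(0,\xi)=0$.
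\end{pro}

\begin{proof}
By \eqref{graph} we have $t_n-t_0=o(\rho_n^2)$. For $t\ge\max(t_0,t_n)$, Lemma \ref{Phi} gives
\begin{equation}\label{shift}
v^{z_n}=v^{z_0}+(t_n-t_0)\big(f+O(t-\min(t_0,t_n))\big).
\end{equation}
If $t_n<t<t_0$, then $v^{z_n}(t,x)$ differs from $v^{z_n}(t_0,x)$ by at most $C|t_n-t_0|$. Set $M_n=H_{z_0}(\rho_n)+|t_n-t_0|$. Using \eqref{doubling}, we obtain for $1\le R\le c/\rho_n$
\[
H_{z_n}(R\rho_n)\le H_{z_0}(CR\rho_n)+C|t_n-t_0|\le CR^{\kappa+1/2}M_n.
\]
Thus Lemma \ref{compact} applies at the points $z_n$. Along a subsequence, $H_{z_0}(\rho_n)/M_n\to\ell_1$ and $(t_n-t_0)/M_n\to\ell_2$, with $\ell_1+|\ell_2|=1$. By \eqref{shift} the limit polynomial is
\[
\tilde q(s,y)=\ell_1\,q(s,\xi+y)+\ell_2f(z_0).
\]
Lemma \ref{decay} with $\beta=3/2$ shows that $\sup_{Q_R^+}|\tilde q|\le CR^{3/2}$ for $R\le1$. Hence $\tilde q(0,0)=0$ and $\nabla\tilde q(0,0)=0$. The first identity forces $\ell_1>0$, and the second is then the claim.
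\end{proof}

\section{Points of infinite order}\label{sec:flat}

We use a Carleman inequality of Escauriaza, Fern\'andez and Vessella \cite[Lemma 6]{EFV}, which builds on \cite{EF}. We state it for functions that vanish near $s=0$, so that the boundary terms disappear and the shift parameter in \cite{EFV} can be sent to zero. Let $\Gamma(s,x)=s^{-d/2}e^{-|x|^2/4s}$.

\begin{lem}[\cite{EFV}]\label{carleman}
Let $\CP'=\partial_s+\sum_{i,j}\partial_i(a_{ij}\partial_j)$, where $a$ is symmetric, bounded, uniformly elliptic and Lipschitz on $\RR^{1+d}$, and $a(0,0)$ is the identity. There is $C_0$, depending only on $d$ and on these bounds, with the following property. For each $\alpha\ge2$ there is a non-decreasing function $\omega$, with $s/C_0\le\omega(s)\le s$ for $0<s\le4/\alpha$, such that
\[
\alpha^2\!\iint\omega^{-\alpha}\varphi^2\,\Gamma+\alpha\!\iint\omega^{1-\alpha}|\nabla\varphi|^2\,\Gamma
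\le C_0\!\iint\omega^{1-\alpha}|\CP'\varphi|^2\,\Gamma+(C_0\alpha)^\alpha\sup_s\int(\varphi^2+|\nabla\varphi|^2)\,dx
\]
for every $\varphi\in C_c^\infty((0,3/\alpha)\times\RR^d)$.
\end{lem}

By approximation the inequality also holds for $\varphi\in W^{1,2}_2$ with compact support in the same strip.

\begin{pro}\label{UC}
Let $z_*$ be a contact point with $f(z_*)>0$. There is $\varrho>0$ such that
\[
z_0\in\CN_\infty\cap Q_\varrho(z_*)\quad\Longrightarrow\quad\{t_0\}\times B_{2\varrho}(x_0)\subset\CN_\infty.
\]
\end{pro}

\begin{proof}
\emph{Step 1.} Let $z_0\in\CN_\infty$ be close to $z_*$. After a translation, a linear change of $x$ and a fixed parabolic dilation, we may assume that $z_0=0$, that $a(0)$ is the identity, and that $v=v^{z_0}$ satisfies \eqref{eqv} on $Q_1^+$. We extend $a$ outside this cylinder, preserving its bounds. The constants below are uniform in $z_0$, except for $c_*$, $C_*$ and $\alpha_*$.

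For large $\alpha$ and $0<\eta<1/(2\alpha)$ we apply Lemma \ref{carleman} to
\[
\varphi(s,x)=v(s,x)\,\chi(4|x|)\,\chi(\alpha s)\,\big(1-\chi(s/\eta)\big).
\]
The functions $v$ and $\nabla v$ are bounded, and $\CP-\CP'$ is a first-order operator with bounded coefficients. On the support of $\varphi$, \eqref{eqv} therefore gives
\begin{align*}
|\CP'\varphi|\le{}&\frac2s\indic_{\{u=0\}}|\varphi|+C(|\varphi|+|\nabla\varphi|)\\
&+Ce^{-c/s}+C\alpha\indic_{\{s\ge1/\alpha\}\cup\{|x|\ge1/4\}}+C\eta^{-1}|v|\indic_{\{\eta\le s\le2\eta\}}.
\end{align*}
For large $\alpha$, the second term is absorbed by the left-hand side of the Carleman inequality. The third and fourth contribute at most $(C\alpha)^\alpha$, because $\sup_ss^{-\beta}e^{-c/s}\le(\beta/c)^\beta$. For fixed $\alpha$, the contribution of the last term tends to zero with $\eta$. Indeed $z_0$ has infinite order, so $\int_{B_1}v^2\,\Gamma\,dx=O(s^\lambda)$ for every $\lambda$.

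\emph{Step 2.} The first term is the critical one. Since $\omega\le s$, it contributes at most
\[
C_1\iint_{\{u=0\}}s^{-1}\omega^{-\alpha}\varphi^2\,\Gamma.
\]
The part where $s\ge4C_1/\alpha^2$ is absorbed by the left-hand side.

For the remaining part we use the position of the contact set. On $\{u=0\}$ we have $cs\le\Phi^{t_0}=|v|\le C_*(|x|^2+s)^4$. Hence $|x|^2\ge4c_*s^{1/4}$ there when $s$ is small. If also $s<4C_1/\alpha^2$, then $\alpha\le Cs^{-1/2}$, and
\[
s^{-1}\omega^{-\alpha}\,\Gamma\le s^{-1-d/2}\exp\big(Cs^{-1/2}\ln(C_0/s)-c_*s^{-3/4}\big)\le1,
\]
provided that $\alpha\ge\alpha_*$, which forces $s$ to be small. So this part is bounded by a uniform constant. Letting $\eta\to0$, we arrive at
\begin{equation}\label{weighted}
\int_0^{1/\alpha}\!\!\int_{B_{1/4}}s^{-\alpha}v^2\,\Gamma\,dx\,ds\le(C_2\alpha)^\alpha\qquad\text{for all }\alpha\ge\alpha_*,
\end{equation}
where $C_2\ge16$ does not depend on $z_0$.

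\emph{Step 3.} Set $\varrho_1^2=1/(eC_2)$. Given a small $s_1>0$, take $\alpha=1/(2eC_2s_1)$. On $(s_1,2s_1)\times B_{\varrho_1}$ we have $s^{-\alpha}\ge(eC_2\alpha)^\alpha$ and $\Gamma\ge e^{-\varrho_1^2/4s_1}=e^{-\alpha/2}$. Thus \eqref{weighted} gives
\[
\int_{s_1}^{2s_1}\!\!\int_{B_{\varrho_1}}v^2\,dx\,ds\le e^{-\alpha/2}.
\]
As $v$ is Lipschitz, it follows that $|v(s,x)|\le e^{-c/s}$ for $x\in B_{\varrho_1}$ and all small $s$.

Consequently $u(0,x)=0$ and $u(s,x)=sf(0,x)+O(s^2)$ for $x\in B_{\varrho_1}$. Each point $(0,x)$ therefore belongs to $\CN$. It has infinite order, because $v^{(0,x)}=v$. The radius $\varrho_1$ is uniform in $z_0$, and the claim follows in the original coordinates.
\end{proof}

\section{Regularity across the boundaries}\label{sec:reg}

\begin{proof}[Proof of Theorem \ref{main}]
The value is $C^{1,2}$ in $\CC$ and in the interior of each stopping set. Its gradient is continuous by Sobolev embedding. The other assertions preceding (i) follow from Lemmas \ref{growth} and \ref{jump}.

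[\emph{Proof of (i)}] Let $d=1$ and suppose that points $z_n\in\CN\setminus\{z_0\}$ converge to $z_0\in\CN_0$. By \eqref{graph}, $\rho_n:=|x_n-x_0|$ is positive for large $n$. Along a subsequence, Lemma \ref{order} gives $q(0,y)=\ell y^\kappa$ with $\ell\neq0$. Proposition \ref{accum} gives $q_y(0,\xi)=0$ for some $\xi\in\{-1,1\}$, a contradiction.

For general $d$ we use Federer's density argument. By \eqref{graph}, the projection $(t,x)\mapsto x$ is locally bi-Lipschitz on $\CN$ for the parabolic distance. It is therefore enough to consider the projection $E$ of a small portion of $\CN_0$. Suppose that $\CH^\beta(E)>0$ for some $\beta>d-1$. By \cite[2.10.19]{Fe} there are $x_0\in E$ and $\rho_n\to0$ such that the sets
\[
E_n=\rho_n^{-1}(E-x_0)\cap\overline B_1
\]
have Hausdorff content $\CH^\beta_\infty(E_n)\ge c>0$. Pass to a subsequence along which \eqref{second} holds at the point above $x_0$.

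The polynomial $q(0,\cdot)$ is not constant. Its critical points in $\overline B_1$ thus form a compact subset of a proper algebraic variety, and this set is $\CH^\beta$-negligible. It has an open neighbourhood of content smaller than $c$. By Proposition \ref{accum}, this neighbourhood contains $E_n$ for large $n$, a contradiction.

[\emph{Proof of (ii)}] Let $z_0\in\CN_\infty\cap\CS_i$, and let $O$ be the component of $\{f_i(t_0,\cdot)>0\}$ that contains $x_0$. The set of $x\in O$ with $(t_0,x)\in\CN_\infty\cap\CS_i$ is open by Proposition \ref{UC}. It is closed in $O$ by the same proposition, applied with $z_*$ a limit point. Hence it equals $O$.

By \eqref{graph}, each such set $\{t_0\}\times O$ is relatively open in $\CN$. Distinct ones are disjoint, so there are at most countably many.

[\emph{Proof of (iii)}] A boundary point of $\{t\}\times O$ within its time section belongs to $\CS_i$ and is a zero of $f_i$. Lemma \ref{simple} applies.
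\end{proof}

\begin{rem}\label{sharp}
The theorem is sharp. Let $\phi\ge0$ be smooth with bounded derivatives and $|\Delta\phi|\le1/2$. Consider the stopping problem with $\CP=\partial_t+\Delta$, $G_1=0$, running cost $f_1=1+\Delta\phi$, and payoff $1+\phi$ at the horizon $t=1$. For $0\le t\le1$ it is optimal to wait until the horizon, and $V=t+\phi(x)$. Hence
\[
\CN\cap\{t=0\}=\{0\}\times\{\phi=0\}.
\]
The choice $\phi=\frac14\sin^2x_1$ attains the dimension $d-1$. The choice $\phi=0$ shows that $\CN_\infty$ can be non-empty. If the data are only required to be $C^\infty$, then $\{\phi=0\}$ can be any closed subset of $\RR^d$.
\end{rem}

Part (ii) of the theorem gives new information even for constant data and monotone solutions.

\begin{cor}\label{stefan}
Let $O\subset\RR^d$ be open and connected. Let $w\ge0$ be a bounded solution in $(0,T)\times O$ of the supercooled Stefan problem in the form
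\[
w_t-\Delta w=-\indic_{\{w>0\}},\qquad w_t\le0,\qquad\{w>0\}=\{w_t<0\}.
\]
Then either all points of $O$ freeze at the same instant, or the singular set of the free boundary has parabolic Hausdorff dimension at most $d-1$.
\end{cor}

\begin{proof}
By \cite[Thm.~1.3]{EKM}, the bound holds for the singular set with the exception of the points $(t_0,x_0)$ at which $w-(t_0-t)^+$ vanishes to infinite order. After reversing time, $w$ solves \eqref{OP} with $f=1$, and $\Phi^{t_0}=s$. The excepted points thus belong to $\CN_\infty$. If there is one, Theorem \ref{main}(ii) gives $\{t_0\}\times O\subset\CN_\infty$. Then $w(t,x)>0$ exactly when $t<t_0$, for every $x\in O$.
\end{proof}

In one space dimension we can also describe the boundaries.

\begin{thm}\label{curves}
Let $d=1$ and $z_0\in\partial\CC\cap\CS_i$, with $f_i(z_0)\ne0$ and $z_0\notin\CN_\infty$. Near $z_0$, the set $\partial\CC\setminus\{z_0\}$ is contained in finitely many graphs $\{x=\beta(t)\}$ of continuous functions, each defined on an interval.
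\end{thm}

\begin{proof}
\emph{Step 1.} Let $z_0\notin\CN$. By \eqref{OP} and Lemma \ref{jump}, we have $u_{xx}\ge c>0$ on $\{u>0\}$ in a closed rectangle $I\times I'$ centred at $z_0$. Thus $u(t,\cdot)$ is convex on $I'$. Its zero set $Z_t$ is either empty or an interval $[\beta_-(t),\beta_+(t)]$, and in the latter case $u(t,x)\ge\frac c2\operatorname{dist}(x,Z_t)^2$. Since $u$ is Lipschitz,
\[
|\beta_\pm(t)-\beta_\pm(t')|\le C|t-t'|^{1/2}
\]
on the closed set of times for which $Z_t\ne\emptyset$. We extend $\beta_\pm$ continuously to $I$.

If $Z_t$ has interior points, then $Z_{t'}\neq\emptyset$ for $t'$ near $t$. Otherwise $u(t',\cdot)$ would be uniformly convex on $Z_t$ and of size $O(|t-t'|)$ there. Interior points of $Z_t$ are therefore interior to the contact set, and $\partial\CC$ lies on the graphs of $\beta_\pm$.

We record a dichotomy. If $Z_{t_0}$ has interior points, then near $z_0$ the set $\partial\CC$ is exactly one continuous graph over an open interval. If $Z_{t_0}=\{x_0\}$, then $u_{xx}(t_0,x)\to f(z_0)/a(z_0)$ as $x\to x_0$. Since $j(z_0)=0$, we have $z_0\in\Sigma$ in this case.

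\emph{Step 2.} Let $z_0\in\CN_0$. By Theorem \ref{main}(i) and Lemma \ref{cone}, there is an open rectangle $\CR'$ in which $f>0$ and $z_0$ is the only point of $\Sigma$. By Step 1, the set $F=(\partial\CC\cap\CR')\setminus\{z_0\}$ is a single continuous graph near each of its points. Each component of $F$ is thus a continuous graph over an open interval of time.

Let $\CR\subset\CR'$ be a closed rectangle centred at $z_0$. By compactness, finitely many components meet $\partial\CR$. We claim that every component which meets $\CR$ is one of them. Starting from a point in $\CR$ with $t\ge t_0$, follow the component forward in time. If it stayed in $\CR$ up to the end $t_+>t_0$ of its interval, it would have a cluster point in $F$ at time $t_+$, and so it could be continued. Hence it reaches $\partial\CR$. If $t\le t_0$ we follow it backward instead.
\end{proof}

\section{The game call option with an arbitrary prior}\label{sec:call}

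By Proposition \ref{value}, Theorems \ref{main} and \ref{curves} apply to the game \eqref{call} on $\Omega=(0,\infty)\times(\ln K,\infty)$, for every prior and all parameters. Below the strike nobody stops and $V$ is smooth. The strike itself must be left out, since $V$ may inherit the corner of the payoff. For instance, if $D=0$ and $\eps_0<K$, the value is $\eps_0S/K$ below the strike and $S-K+\eps_0$ above it \cite{EkV}.

We now determine for which ranges of the dividend rate there are no exceptional points.

\begin{thm}\label{thmcall}
Let $0\le\dl<\du$.
\begin{itemize}
\item[(i)] Assume $\du^{1/2}-\dl^{1/2}\le\sigma$. For every prior on $[\dl,\du]$ and all $r,K,\eps_0,S_0$, we have $V\in C^1(\Omega)$. Moreover there are continuous functions $\beta_1,\beta_2:(0,\infty)\to[\ln K,+\infty]$ such that
\[
\CS_1=\{x\ge\beta_1(t)\},\qquad\CS_2=\{\ln K<x\le\beta_2(t)\}.
\]
\item[(ii)] Assume $\du^{1/2}-\dl^{1/2}>\sigma$. For every $K$ there are $r,\eps_0,S_0$ and a two-point prior on $[\dl,\du]$ for which $\CN\ne\emptyset$.
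\item[(iii)] In the model of \cite{DGV}, let $\delta_0>\sigma^2$ and $r<(\sigma^2+\delta_0)/2$. For all $K$ and $\eps_0$ the value, as a function of the price and the posterior probability, fails to be differentiable at some point of the buyer's boundary.
\end{itemize}
\end{thm}

\begin{proof}
[\emph{Proof of (i)}] If $D=0$ a.s., then $V$ does not depend on $t$ and the claims follow from Theorem \ref{main} and the monotonicity below. In all cases,
\[
\operatorname{Var}(\mu_{t,x})\le(\du-m)(m-\dl)=(\dl+\du)m-m^2-\dl\,\du\le(\du^{1/2}-\dl^{1/2})^2m,
\]
so that $g_x\ge0$ by \eqref{gx}. The comparison theorem for \eqref{SDE} and formula \eqref{J} show that $U(t,\cdot)$ is non-increasing. Since $\CS_1=\{U=0\}$ and $\CS_2=\{U=\eps_0\}$ in $\Omega$, these sets have the stated form.

Assume from now on that $D$ is not a.s.\ zero. Then $g(t,\cdot)$ is analytic, positive and tends to zero at $-\infty$. Hence $g_x(t,\cdot)$, $f_1(t,\cdot)$ and $f_2(t,\cdot)$ have isolated zeros. The function $p=-U_x\ge0$ satisfies
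\[
(\CP-m_x)p=-g_x\le0\qquad\text{in }\CC,
\]
and so $p>0$ in $\CC$ by the strong maximum principle.

Suppose that $z_0\in\CN$. As in the proof of \cite[Lemma 6.1]{DGV}, we contradict smooth fit in the direction of the noise. Let
\[
\pi(\rho)=\min\{p(t_0+\rho^2,x):|x-x_0|\le R\rho\}.
\]
By Lemma \ref{cone}, the rectangle $[t_0+\rho^2/4,t_0+\rho^2]\times[x_0-R\rho,x_0+R\rho]$ lies in $\CC$ for small $\rho$. In particular $\pi(\rho)>0$. Start $X$ at time $t_0+\rho^2/4$ within distance $R\rho/2$ of $x_0$. If $R$ is large and $\rho$ is small, it stays in the rectangle until time $t_0+\rho^2$ with probability at least $7/8$. It\^o's formula then gives $\pi(\rho/2)\ge\frac34\pi(\rho)$. On the other hand $\pi(\rho)\le CR\rho$ by Lemma \ref{growth}. Hence $\pi(\rho)\le(2/3)^nCR\rho$ for all $n$, a contradiction.

Thus $\CN=\emptyset$ and $V\in C^1(\Omega)$. A discontinuity of $\beta_i$ at $t_0$ would place a segment of $\{t=t_0\}$ in $\partial\CC\cap\CS_i$. This is excluded by Theorem \ref{curves}, applied at a point of the segment where $f_i\neq0$.

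[\emph{A criterion for (ii) and (iii)}] Let the prior have two atoms, $\dl$ and $\du$, and let
\[
k:=r-\tfrac12(\sigma^2+\dl+\du)<0.
\]
We let $t$ range over $\RR$. This is harmless, since any given time becomes positive when the game is started earlier with the corresponding price and prior. The posterior depends only on $\ell=x-kt$. Its mean $\bar m(\ell)$ decreases from $\du$ to $\dl$, and
\[
g=e^{kt}\psi(\ell),\qquad\psi(\ell):=e^\ell\bar m(\ell).
\]
The map from $(t,x)$ to the price and the posterior probability is a diffeomorphism onto $(0,\infty)\times(0,1)$.

We claim that \emph{a point $z_0\in\CS_1$ at which $t$ has a local maximum on $\CS_1$ belongs to $\CN$}. Near $z_0$ we have $\CP U=f_1$ for $t>t_0$, so $U$ is smooth up to $t=t_0$ from that side. For a fixed prior, the value is $1$-Lipschitz in the price (see Appendix \ref{app:value}). As $k<0$, this gives $w:=U_t+kU_x\ge0$. The derivative $\partial_t+k\partial_x$ commutes with $\CP$, and therefore $\CP w=kg<0$ for $t\ge t_0$.

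If $w(z_0)=0$, then $w_t\ge0$, $w_x=0$ and $w_{xx}\ge0$ at $z_0$, which contradicts $\CP w<0$. So $w(z_0)>0$. Since $U_x(z_0)=0$, the right derivative of $U$ in time is positive at the minimum point $z_0$. The claim follows.

[\emph{Proof of (iii)}] Here $\dl=0$, $\du=\delta_0$ and $\lambda:=\delta_0/\sigma^2>1$. We have $\bar m(\ell)\le Ce^{-\lambda\ell}$. On $\CS_1$ we have $g\ge rK$, and so
\[
\CS_1\subset\{x>\ln K,\ (\lambda-1)x+\lambda|k|t\le C\}.
\]
Since $V>0$, the set $\CS_1$ is closed in $\RR^2$. Hence $t$ attains its maximum on $\CS_1$, provided that this set is not empty. If it were empty, \eqref{sub} with $\vartheta=1$ and the bounds $0\le U\le K+\eps_0$ would give
\[
0\le2K+\eps_0-e^x\int(1-e^{-\delta})\,\mu_{t,x}(d\delta).
\]
This fails when $x\to\infty$ with $\ell$ fixed. The criterion now applies.

[\emph{Proof of (ii)}] The equation $(\du-m)(m-\dl)=\sigma^2m$ has the roots
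\[
m_\pm=\tfrac12\big(\dl+\du-\sigma^2\pm\sqrt\Delta\big),\qquad\Delta=(\dl+\du-\sigma^2)^2-4\dl\,\du>0,
\]
and $m_+\in(\dl,\du)$. The discriminant vanishes when $\du^{1/2}-\dl^{1/2}=\sigma$. After lowering $\du$ we may therefore assume that $0<\Delta<4\sigma^4$. We can then choose $r$ with $m_+<r<\frac12(\sigma^2+\dl+\du)$, so that $k<0$.

By \eqref{gx}, $\psi'=\sigma^{-2}e^\ell(\bar m-m_+)(\bar m-m_-)$. Hence $\psi$ has a strict local maximum at the point $\ell_+$ where $\bar m=m_+$. Define $t_+$ by $e^{kt_+}\psi(\ell_+)=rK$. At $(t_+,\ell_+)$ the price is $rK/m_+>K$. For $\eta$ small, and $\eta'$ smaller still, the set
\[
\CR=\{|\ell-\ell_+|\le\eta,\ |t-t_+|\le\eta'\}
\]
lies in $\{x>\ln K\}$, and $f_1<0$ on its sides $\ell=\ell_+\pm\eta$ and $t=t_++\eta'$. These three sides do not meet $\CS_1$.

The interior of $\CR$ contains a closed disc on which $f_1\ge c>0$. Neither $\CR$ nor the disc depends on $\eps_0$. Let $\vartheta$ be the exit time from the disc, starting at its centre. If the disc does not meet $\CS_1$, then \eqref{sub} gives
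\[
0\le\eps_0-c\,\EE\int_0^\vartheta e^{-rs}\,ds,
\]
which is false for small $\eps_0$. For such $\eps_0$, the maximum of $t$ on $\CS_1\cap\CR$ is attained in the interior of $\CR$, and the criterion applies.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Our arguments are local, so they also cover degenerate diffusions that can be put in parabolic form, as is done in \cite{DGV}. For example, let the generator of a planar diffusion be $Y_1^2+Y_0$, with analytic vector fields $Y_0$ and $Y_1$. Where these fields are linearly independent, there are analytic coordinates in which $Y_1=\partial_x$ and $Y_0=\lambda\partial_t+b\partial_x$ with $\lambda>0$. After division by $\lambda$, Theorems \ref{main} and \ref{curves} apply with $d=1$. We do not know the analogue of Proposition \ref{UC} for general hypoelliptic diffusions.

Some questions remain in the present setting. We have bounded the dimension of $\CN_0$, but we have not shown that it is rectifiable. For $d=1$, we have not excluded that its points accumulate at a point where $V$ is differentiable. Finally, for the call option outside the range of Theorem \ref{thmcall}(i), an interval in $\CN_\infty$ can only end at the strike, at infinity, or at a multiple zero of $f_i(t,\cdot)$. We do not know whether any prior produces such an interval.

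\appendix

\section{Proof of Proposition \ref{value}}\label{app:value}

We measure time from the starting date and write $S_0=e^x$. Let $I_s$ be the integral of $e^{-rs'}g$ along the path, over $s'\in[0,s]$. Conditionally on $D$, the process $e^{-rs}S_s+\int_0^se^{-rs'}DS_{s'}\,ds'$ is a martingale. By projection on the observations, so is $e^{-rs}S_s+I_s$. In particular $\EE[I_\infty]\le S_0$.

Write $(S-K)^+=S-K+(K-S)^+$. Optional sampling and Fatou's lemma give
\[
M(\tau,\gamma)\le S_0-K+J(\tau,\gamma),
\]
with equality if $\tau\wedge\gamma$ is bounded. Moreover, uniformly in $(\tau,\gamma)$,
\[
|J(\tau\wedge n,\gamma)-J(\tau,\gamma)|\le\EE[I_\infty-I_n]+Ce^{-rn}\to0.
\]
Hence the upper and lower values of $M$ exceed those of $J$ by exactly $S_0-K$.

The payoff processes of $J$ are continuous, are dominated by an integrable variable, and have the same limit at infinity. We apply \cite[Thm.~2.1]{EP} to the Markov process obtained by adjoining time and the running integral to $X$. The game has a value, which has the sub- and supermartingale properties up to the entry times into the respective stopping sets. This gives \eqref{sub}.

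For continuity we argue as in \cite[Lemma 3.1]{DGV}. Regard $\tau$ and $\gamma$ as functionals of the path $S/S_0$. Conditionally on $D=\delta$, the expected payoff lies in $[0,S_0+\eps_0]$ and is $1$-Lipschitz in $S_0$. The value is therefore $1$-Lipschitz in the price and Lipschitz in the prior for the total variation norm. The map $(t,x)\mapsto\mu_{t,x}$ is continuous in that norm, so $V$ is continuous.

The buyer secures a positive amount by exercising after one unit of time, so $V>0$. If $S_0<K$, the seller pays less than $\eps_0$ by waiting until $S$ reaches $K$. Finally $\CP e^x=-g$ and $\CP1=-r$, which gives $f_1$ and $f_2$. Assumption \ref{ass} holds by Section \ref{sec:dyn}, and \eqref{VI} follows as explained in Section \ref{sec:game}. \qed

\section{Proof of Lemma \ref{cone}}\label{app:cone}

Let $z=(t,x)\in\Sigma$ be close to $z_0$, so that $f(z)\ge f(z_0)/2$. With $\rho_0$ small and fixed, set
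\[
\tilde u(s,y)=\chi(|y|/\rho_0)\,\frac{u(t+s,x+a(z)^{1/2}y)}{f(z)},\qquad w^z(\tau,\xi)=e^\tau\tilde u(e^{-\tau},e^{-\tau/2}\xi).
\]
By Lemma \ref{growth}, $\tilde u_s+\Delta\tilde u=\indic_{\{\tilde u>0\}}+O(|y|+\sqrt s)$ on $\RR^d$, uniformly in $z$. The functions $w=w^z(\tau,\cdot)$ have uniformly bounded Hessians, and uniformly bounded values and gradients at the origin.

Let $\nu$ be the probability measure proportional to $e^{-|\xi|^2/4}d\xi$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. The operator $\CA=\Delta-\frac12\xi\cdot\nabla$ is symmetric in this space, and
\[
w_\tau=\CA w+w-\indic_{\{w>0\}}+\epsilon,\qquad\|\epsilon(\tau)\|\le Ce^{-\tau/2}.
\]

Consider the Weiss energy $\mathcal E(w)=\int(\frac12|\nabla w|^2-\frac12w^2+w)\,d\nu$. Since $w_\tau=0$ a.e.\ on $\{w=0\}$,
\[
\frac{d}{d\tau}\mathcal E(w)=-\|w_\tau\|^2+\int\epsilon\,w_\tau\,d\nu\le Ce^{-\tau}.
\]
In these variables, a profile \eqref{poly} becomes a polynomial $p(\xi)\ge j/f(z)\ge0$ with $\CA p+p=1$. For any such $p$ we have $\int p\,d\nu=1$ and $\mathcal E(p)=\frac12$. Since $z\in\Sigma$, it follows that $\mathcal E(w(\tau))\to\frac12$, and hence
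\[
\mathcal E(w(\tau))\ge\tfrac12-Ce^{-\tau}.
\]

Fix a polynomial $p$ arising from a blow-up at $z_0$. It is a critical point of the quadratic functional $\mathcal E$, so that $2\mathcal E(w)-1=\|\nabla(w-p)\|^2-\|w-p\|^2$. We obtain Monneau's inequality
\[
\frac12\frac{d}{d\tau}\|w-p\|^2=1-2\mathcal E(w)-\int_{\{w=0\}}p\,d\nu+\int\epsilon\,(w-p)\,d\nu\le Ce^{-\tau/2}.
\]
Therefore
\[
\|w^z(\tau')-p\|^2\le\|w^z(\tau)-p\|^2+Ce^{-\tau/2},\qquad\tau'\ge\tau.
\]

For $z=z_0$ the right-hand side can be made arbitrarily small by the choice of $\tau$. For fixed $\tau$ it is continuous in $z$. Hence $w^z(\tau')\to p$ in $L^2(\nu)$, and so locally uniformly, as $z\to z_0$ in $\Sigma$ and $\tau'\to\infty$.

By Lemma \ref{jump}, $p\ge j(z_0)/f(z_0)>0$. This gives the positivity of $u$ in the paraboloids, since $\CN\subset\Sigma$. It also gives $u(t+s,x)\ge cs$ for small $s$ and all $z\in\Sigma$ near $z_0$, so these points belong to $\CN$. \qed

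\begin{thebibliography}{99}

\bibitem{BF} A.~Bensoussan and A.~Friedman, Nonlinear variational inequalities and differential games with stopping times, \emph{J. Funct. Anal.} 16 (1974), 305--352.

\bibitem{BDM} A.~Blanchet, J.~Dolbeault and R.~Monneau, On the continuity of the time derivative of the solution to the parabolic obstacle problem with variable coefficients, \emph{J. Math. Pures Appl.} 85 (2006), 371--414.

\bibitem{CPS} L.~Caffarelli, A.~Petrosyan and H.~Shahgholian, Regularity of a free boundary in parabolic potential theory, \emph{J. Amer. Math. Soc.} 17 (2004), 827--869.

\bibitem{DeA} T.~De Angelis, A note on the continuity of free-boundaries in finite-horizon optimal stopping problems for one-dimensional diffusions, \emph{SIAM J. Control Optim.} 53 (2015), 167--184.

\bibitem{DGV} T.~De Angelis, F.~Gensbittel and S.~Villeneuve, A Dynkin game on assets with incomplete information on the return, \emph{Math. Oper. Res.} 46 (2021), 28--60; arXiv:1705.07352.

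\bibitem{DP} T.~De Angelis and G.~Peskir, Global $C^1$ regularity of the value function in optimal stopping problems, \emph{Ann. Appl. Probab.} 30 (2020), 1007--1031.

\bibitem{DS} T.~De Angelis and G.~Stabile, On Lipschitz continuous optimal stopping boundaries, \emph{SIAM J. Control Optim.} 57 (2019), 402--436.

\bibitem{Dy} E.~B.~Dynkin, Game variant of a problem on optimal stopping, \emph{Soviet Math. Dokl.} 10 (1969), 270--274.

\bibitem{EP} E.~Ekstr\"om and G.~Peskir, Optimal stopping games for Markov processes, \emph{SIAM J. Control Optim.} 47 (2008), 684--702.

\bibitem{EV} E.~Ekstr\"om and J.~Vaicenavicius, Optimal liquidation of an asset under drift uncertainty, \emph{SIAM J. Financial Math.} 7 (2016), 357--381.

\bibitem{EkV} E.~Ekstr\"om and S.~Villeneuve, On the value of optimal stopping games, \emph{Ann. Appl. Probab.} 16 (2006), 1576--1596.

\bibitem{EKM} M.~Engelstein, I.~Kim and S.~Munoz, Regularity of the free boundary for the supercooled Stefan problem in arbitrary dimensions, arXiv:2512.10136 (2025).

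\bibitem{EF} L.~Escauriaza and F.~J.~Fern\'andez, Unique continuation for parabolic operators, \emph{Ark. Mat.} 41 (2003), 35--60.

\bibitem{EFV} L.~Escauriaza, F.~J.~Fern\'andez and S.~Vessella, Doubling properties of caloric functions, \emph{Appl. Anal.} 85 (2006), 205--223; arXiv:math/0611462.

\bibitem{Fe} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FRS} A.~Figalli, X.~Ros-Oton and J.~Serra, The singular set in the Stefan problem, \emph{J. Amer. Math. Soc.} 37 (2024), 305--389.

\bibitem{Fr} A.~Friedman, \emph{Variational Principles and Free-Boundary Problems}, Wiley, 1982.

\bibitem{Ki} Y.~Kifer, Game options, \emph{Finance Stoch.} 4 (2000), 443--463.

\bibitem{Li} G.~M.~Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{LM} E.~Lindgren and R.~Monneau, Pointwise regularity of the free boundary for the parabolic obstacle problem, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 299--347.

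\bibitem{Mo} R.~Monneau, On the number of singularities for the obstacle problem in two dimensions, \emph{J. Geom. Anal.} 13 (2003), 359--389.

\bibitem{Mu} S.~Munoz, Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem, arXiv:2506.18741 (2025).

\bibitem{Pe} G.~Peskir, Continuity of the optimal stopping boundary for two-dimensional diffusions, \emph{Ann. Appl. Probab.} 29 (2019), 505--530.

\bibitem{We} G.~S.~Weiss, Self-similar blow-up and Hausdorff dimension estimates for a class of parabolic free boundary problems, \emph{SIAM J. Math. Anal.} 30 (1999), 623--644.

\end{thebibliography}

\end{document}
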